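\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\RR}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[A short proof of the multiplicative gap]{A short proof of the multiplicative gap for quasi-isometries of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mukherjee, Samanta and Thandar: some seven-dimensional torsion-free nilpotent group carries two word metrics with isometric asymptotic cones, although the multiplicative constants of the quasi-isometries between them stay away from one. Our group has step three, and the generating sets have eight and twelve elements.

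A central extension attaches to each quasi-isometry, at each scale, a real function on the group. This function has mean zero, so it vanishes or changes sign along an edge of the Cayley graph. Blowing down at such edges gives the obstruction. The proof uses neither Pansu differentiability, nor ergodic theory, nor the quasi-isometry invariance of cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Seen from far away, a nilpotent group with a word metric is a Carnot group with a sub-Finsler metric, its asymptotic cone. A sequence of quasi-isometries whose multiplicative constants tend to one produces an isometry of cones. Mukherjee, Samanta and Thandar showed that the converse fails, even for two word metrics on a single seven-dimensional group \cite[Theorem D]{MST}. We give a short proof of their theorem, with a different group of the same dimension.

Let $\h$ be the real Lie algebra with basis $X_1,\dots,X_7$ and nonzero brackets
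\begin{equation}\label{eq:brackets}
 [X_1,X_2]=X_5,\qquad [X_1,X_5]=[X_3,X_4]=X_6,\qquad [X_2,X_5]=X_7.
\end{equation}
Let $H$ be its simply connected Lie group, and let $\Gamma<H$ be the lattice generated by $\gamma_i:=\exp X_i$, $1\le i\le4$. The associated graded algebra $\gr(\h)$ is obtained by setting $[X_3,X_4]=0$. It is the product of $\RR^2$ with the free three-step nilpotent algebra on $X_1,X_2$, so it treats all directions in the $(X_1,X_2)$-plane alike. Our first result says that quasi-isometries with constants close to one still remember the direction $X_1$. For finite symmetric generating sets $S,T$ of $\Gamma$, let $\lambda_{\mathrm{QI}}(d_S,d_T)$ be the infimum of the multiplicative constants of all quasi-isometries $(\Gamma,d_S)\to(\Gamma,d_T)$.

\begin{mainthm}\label{thm:direction}
If $\lambda_{\mathrm{QI}}(d_S,d_T)=1$, then there is a graded automorphism $F$ of $\gr(\h)$ which maps the asymptotic cone of $(\Gamma,d_S)$ isometrically onto that of $(\Gamma,d_T)$ and satisfies
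$$
 FX_1\in\spn\{X_1,X_3,X_4\}.
$$
\end{mainthm}

The idea is as follows. The commuting elements $\gamma_1^r$ and $\exp(r^3X_6)$ span a quadrilateral of diameter $O(r)$ at each point of $\Gamma$. Apply a quasi-isometry and lift the image to a suitable central extension of $H$. The lift fails to close up by a real number, its holonomy. Because $\exp(r^3X_6)$ is a commutator of two elements that commute with $\gamma_1$, the holonomy has mean zero over $\Gamma$. We blow down at points where it changes sign. The limit is an isometry of cones, hence an automorphism, and its holonomy must vanish. This is exactly the stated condition on $FX_1$.

To get a gap it is now enough to put the $\ell^1$ norm and the $\ell^\infty$ norm on the $(X_1,X_2)$-plane. They are isometric, but no linear isometry between them preserves the $X_1$-axis.

\begin{mainthm}\label{thm:gap}
In the seven-dimensional torsion-free nilpotent group $\Gamma$, let
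$$
 S:=\{\gamma_1^{\pm1},\gamma_2^{\pm1},\gamma_3^{\pm1},\gamma_4^{\pm1}\},
 \qquad
 T:=S\cup\{(\gamma_1\gamma_2)^{\pm1},(\gamma_1\gamma_2^{-1})^{\pm1}\}.
$$
Then $(\Gamma,d_S)$ and $(\Gamma,d_T)$ have isometric asymptotic cones. Moreover, there is $\varepsilon>0$ such that
$$
 \Lambda\ge1+\varepsilon
$$
for every $(\Lambda,A)$-quasi-isometry between these two spaces, whatever the value of $A$.
\end{mainthm}

The proof in \cite{MST} realizes Pansu differentials of blow-downs as points of a convex set of averaged displacement maps. For each extreme point it builds an ergodic measure-equivalence coupling and applies the induction theorem of Gotfredsen--Kyed \cite{GK}. It concludes with Nomizu's theorem and a computation of cup products. These steps belong to a general theory \cite[Theorems A--C]{MST}, which we neither use nor reprove. Apart from textbook facts, we quote only Pansu's description of the asymptotic cone \cite{Pansu}. Our $\varepsilon$ comes from a limit argument, whereas the one in \cite{MST} comes from a finite-dimensional minimization problem. From \cite{MST} we keep the use of invariant means and moving basepoints, and the plan of transporting a norm by a forbidden graded automorphism. Earlier, Breuillard--Le Donne had shown that isometric cones do not guarantee a $(1,A)$-quasi-isometry \cite{BLD}.

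The other ingredients also have precedents. Averaging a pulled-back cocycle is the elementary first step of the cohomological induction of Shalom \cite{Shalom} and Sauer \cite{Sauer}; see also \cite{GK,AY}. Central products in which a distorted central extension of the graded group disappears were studied by Cornulier \cite[Example 6.19]{Cornulier} and by Llosa Isenrich--Pallier--Tessera \cite{LPT}, and \eqref{eq:brackets} is modelled on their six-dimensional example. Delabie--Llosa Isenrich--Tessera use distorted central extensions to obstruct $L^p$ measure equivalence \cite{DLT}. Burago, building on \cite{MST}, compares the growth of averaged cocycles with blow-downs \cite{Burago}. Finally, isometries of Carnot groups are known to be affine \cite{Hamenstadt,LDO,KLD}. We include a direct proof, which adapts Nelson's proof of Liouville's theorem \cite{Nelson}; for another use of harmonic functions in the study of such isometries, see \cite{CLD}.

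\emph{Organization.} Section \ref{sec:prelim} sets up coordinates and blow-downs. Section \ref{sec:isometries} treats isometries of the cone, and Section \ref{sec:holonomy} proves that the holonomy has mean zero. Both theorems are deduced in Section \ref{sec:gap}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-isometries}
A map $\Psi$ between metric spaces is a \emph{$(\Lambda,A)$-quasi-isometry}, where $\Lambda\ge1$ and $A\ge0$, if its image is coarsely dense and
$$
 \Lambda^{-1}d(x,y)-A\le d(\Psi(x),\Psi(y))\le\Lambda d(x,y)+A
$$
for all $x,y$. Only $\Lambda$ matters here, so we enlarge $A$ and assume that the image is $A$-dense. A coarse inverse of $\Psi$ has the same multiplicative constant. Hence $\lambda_{\mathrm{QI}}$ is symmetric in its two arguments.

\subsection{The group and its asymptotic cones}
The structure constants in \eqref{eq:brackets} are rational, so $\Gamma$ is discrete. Since $X_1,\dots,X_4$ generate $\h$, no proper connected closed subgroup contains $\Gamma$, so $\Gamma$ is cocompact \cite[Chapter II]{Raghunathan}. Thus $\Gamma$ is torsion-free and nilpotent, of Hirsch length seven.

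Let $H_\infty$ be the simply connected group of $\gr(\h)$. Using exponential coordinates, we identify both $H$ and $H_\infty$ with the vector space $\h$, and write $a=\sum a_iX_i$. In both groups $e=0$ and $a^{-1}=-a$. By the Baker--Campbell--Hausdorff formula, the product $ab$ of $H$ and the product $a*b$ of $H_\infty$ are related by
\begin{equation}\label{eq:products}
 ab=a*b+\tfrac12(a_3b_4-a_4b_3)X_6.
\end{equation}
Give $X_1,\dots,X_7$ the weights $1,1,1,1,2,3,3$. The dilation $\delta_t$ multiplies a basis vector of weight $w$ by $t^w$. It is an automorphism of $H_\infty$ with Jacobian $t^{12}$. The first layer is $V:=\spn\{X_1,\dots,X_4\}$, and the coordinate projection $\pi:\h\to V$ is a homomorphism for both products.

For a finite symmetric generating set $R$ of $\Gamma$, let $\ell_R$ be the norm on $V$ with unit ball $\operatorname{conv}\pi(R)$. An absolutely continuous curve in $H_\infty$ is \emph{horizontal} if its left-translated velocity lies in $V$ almost everywhere. This velocity is then the derivative of the projection of the curve to $V$. Minimizing the $\ell_R$-length of horizontal curves defines the sub-Finsler metric $d_{R,\infty}$. We use its standard properties \cite{LeDonne}: it is left-invariant and proper, it induces the usual topology, $\delta_t$ multiplies it by $t$, and its Lipschitz curves are horizontal. Also, $\pi$ is $1$-Lipschitz into $(V,\ell_R)$, and $d_{R,\infty}(e,v)=\ell_R(v)$ for $v\in V$.

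\begin{theorem}[Pansu \cite{Pansu}; see also \cite{Breuillard}]\label{thm:pansu}
The asymptotic cone of $(\Gamma,d_R)$ is $(H_\infty,d_{R,\infty})$, and $d_R(e,x)/d_{R,\infty}(e,x)\to1$ as $x\to\infty$ in $\Gamma$.
\end{theorem}

\subsection{Blow-downs}
Fix scales $r_j\to\infty$ and a nonprincipal ultrafilter $\mathcal U$. Call a sequence $(x_j)$ in $H$ \emph{admissible} if $(\delta_{1/r_j}x_j)$ is bounded, and in that case put
$$
 \Lim x_j:=\lim_{\mathcal U}\delta_{1/r_j}x_j\in H_\infty.
$$
For admissible sequences, the last term of \eqref{eq:products} is $O(1/r_j)$ after rescaling. Hence products of admissible sequences are admissible, and
\begin{equation}\label{eq:lim-product}
 \Lim(x_jy_j)=\Lim x_j*\Lim y_j.
\end{equation}
Every $a\in H_\infty$ equals $\Lim x_j$ for some sequence in $\Gamma$: write $\delta_{r_j}a=x_jk_j$ with $x_j\in\Gamma$ and $(k_j)$ bounded. By Theorem \ref{thm:pansu}, a sequence in $\Gamma$ is admissible exactly when $d_R(e,x_j)=O(r_j)$. For two such sequences, the same theorem applied to $x_j^{-1}y_j$ gives
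\begin{equation}\label{eq:lim-distance}
 d_{R,\infty}(\Lim x_j,\Lim y_j)=\lim_{\mathcal U}\frac{d_R(x_j,y_j)}{r_j}.
\end{equation}

From now until the proof of Theorem \ref{thm:gap}, $S$ and $T$ are arbitrary finite symmetric generating sets of $\Gamma$.

\begin{lemma}[Limit isometries]\label{lem:blowdown}
Let $\Psi_j:(\Gamma,d_S)\to(\Gamma,d_T)$ be $(\Lambda_j,A_j)$-quasi-isometries with $\Psi_j(e)=e$, $\Lambda_j\to1$ and $A_j/r_j\to0$. Then
$$
 F(\Lim x_j):=\Lim\Psi_j(x_j)
$$
defines an isometry of $(H_\infty,d_{S,\infty})$ onto $(H_\infty,d_{T,\infty})$ with $F(e)=e$.
\end{lemma}

\begin{proof}
The quasi-isometry inequalities show that $(x_j)$ is admissible if and only if $(\Psi_j(x_j))$ is. Together with \eqref{eq:lim-distance}, they show that $F$ is well defined and preserves distances. Given an admissible sequence $(y_j)$ in $\Gamma$, choose $x_j$ with $d_T(\Psi_j(x_j),y_j)\le A_j$. Then $F(\Lim x_j)=\Lim y_j$, so $F$ is onto.
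\end{proof}

\section{Isometries of the asymptotic cone}\label{sec:isometries}

The next statement is a special case of the results of \cite{LDO,KLD}. We prove it by averaging over balls.

\begin{proposition}[Isometries are automorphisms]\label{prop:affine}
Let $F$ be an isometry of $(H_\infty,d_{S,\infty})$ onto $(H_\infty,d_{T,\infty})$ with $F(e)=e$. Then $F$ is a graded automorphism, and $\ell_T(Fv)=\ell_S(v)$ for $v\in V$.
\end{proposition}

\begin{proof}
Lebesgue measure is a Haar measure on $H_\infty$. For either metric, a ball of radius $r$ has measure proportional to $r^{12}$. The $12$-dimensional Hausdorff measure of either metric is therefore nonzero and finite on balls. Being left-invariant, it is a multiple of Lebesgue measure. So $F$ multiplies Lebesgue measure by a constant.

Say that a continuous map $H_\infty\to V$ has the \emph{mean value property} for a metric if its average over every ball equals its value at the center. The projection $\pi$ has this property for $d_{T,\infty}$, because $\pi(a*b)=\pi(a)+\pi(b)$ and balls centered at $e$ are invariant under $b\mapsto b^{-1}=-b$. Hence $f:=\pi\circ F$ has it for $d:=d_{S,\infty}$. By left invariance, so does
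$$
 f_a(b):=f(a*b)-f(b)
$$
for each fixed $a\in H_\infty$.

The map $f_a$ grows sublinearly. Indeed, write $B(b,r)$ for closed $d$-balls. Since $f$ is $1$-Lipschitz,
$$
 \sup_{b\in B(e,r)}\ell_T(f_a(b))
 \le\sup_{b\in B(e,r)}d(a*b,b)
 =r\sup_{b\in B(e,1)}d\bigl((\delta_{1/r}a)*b,b\bigr)=o(r),
$$
because $\delta_{1/r}a\to e$ and $B(e,1)$ is compact. Now fix $b$, put $t:=d(e,b)$, and let $r>t$. The balls $B(b,r)$ and $B(e,r)$ have equal measure, and their symmetric difference lies in $B(e,r+t)\setminus B(e,r-t)$. Comparing the averages of $f_a$ over these two balls gives
$$
 \ell_T\bigl(f_a(b)-f_a(e)\bigr)
 \le\frac{(r+t)^{12}-(r-t)^{12}}{r^{12}}\cdot o(r)\longrightarrow0
 \qquad(r\to\infty).
$$
Thus $f(a*b)=f(a)+f(b)$. As $f$ is continuous, it follows that $f(a*(tv))=f(a)+tf(v)$ for $v\in V$ and $t\in\RR$.

The curve $t\mapsto F(a*(tv))$ is Lipschitz, hence horizontal, and its projection to $V$ has constant derivative $f(v)$. Its left-translated velocity is therefore $f(v)$, which gives
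$$
 F(a*v)=F(a)*f(v)\qquad(a\in H_\infty,\ v\in V).
$$
Taking $a=e$ shows that $F(v)=f(v)\in V$. Since $V$ generates the group $H_\infty$, the map $F$ is a homomorphism. It is continuous and bijective, so in exponential coordinates it is a Lie algebra automorphism. It preserves $V$, so it is graded. Finally, $\ell_T(Fv)=d_{T,\infty}(e,Fv)=d_{S,\infty}(e,v)=\ell_S(v)$.
\end{proof}

\section{A central extension and its mean holonomy}\label{sec:holonomy}

Enlarge $\h$ by a central vector $X_8$ and the bracket
$$
 [X_2,X_7]=X_8.
$$
The Jacobi identity holds, both in $\h$ and in the enlarged algebra, because $[X_i,[X_j,X_k]]=0$ whenever $i,j,k$ are distinct. The enlarged algebra has step four, and the product in its group is
$$
 a+b+\tfrac12[a,b]+\tfrac1{12}[a-b,[a,b]]-\tfrac1{24}[b,[a,[a,b]]].
$$
For $a,b\in\h$, the $X_8$-coordinate of this product is
$$
 c(a,b):=\tfrac12(a_2b_7-a_7b_2)
 +\tfrac1{12}(a_2-b_2)(a_2b_5-a_5b_2)
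 -\tfrac1{24}a_2b_2(a_1b_2-a_2b_1).
$$
The polynomial $c$ vanishes when either argument is $e$, and it satisfies
\begin{align}
 c(a,b)+c(ab,h)&=c(b,h)+c(a,bh),\label{eq:cocycle}\\
 c(\delta_ta,\delta_tb)&=t^4c(a,b),\label{eq:homogeneous}\\
 c(a,b)-c(b,a)&=a_2b_7\qquad\text{if }b\in\spn\{X_6,X_7\}.\label{eq:pairing}
\end{align}
The first identity, whose products are taken in $H$, is associativity in the enlarged group. The other two are read off from the formula.

Let $\Psi:(\Gamma,d_S)\to(\Gamma,d_T)$ be a quasi-isometry, with displacement cocycle $\omega(n,x):=\Psi(x)^{-1}\Psi(xn)$. For $m,n,x\in\Gamma$, put
$$
 C_{m,n}(x):=c\bigl(\omega(m,x),\omega(n,xm)\bigr),
 \qquad
 K_{m,n}:=C_{m,n}-C_{n,m}.
$$
When $m$ and $n$ commute, $K_{m,n}(x)$ is the holonomy, in the sense of the introduction, of the image of the quadrilateral $x,\,xm,\,xmn,\,xn$. For fixed $n$, the values of $\omega(n,\cdot)$ lie in a word ball. So each of the functions $C_{m,n}$ and $K_{m,n}$ takes finitely many values.

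Since $\Gamma$ is amenable, it has a right-invariant mean $\mathsf A$. This is a positive linear functional on $\ell^\infty(\Gamma)$ with $\mathsf A[1]=1$ and $\mathsf A[u(\,\cdot\,g)]=\mathsf A[u]$ for all $u\in\ell^\infty(\Gamma)$ and $g\in\Gamma$.

\begin{proposition}[The holonomy changes sign]\label{prop:sign}
Suppose that $n=pqp^{-1}q^{-1}$, where $p,q\in\Gamma$ both commute with $m$. Then $\mathsf A[K_{m,n}]=0$. Consequently there are $x\in\Gamma$ and $s\in S$ with
$$
 K_{m,n}(x)\,K_{m,n}(xs)\le0.
$$
\end{proposition}

\begin{proof}
For $g,h,k,x\in\Gamma$, apply \eqref{eq:cocycle} to the three elements $\omega(g,x)$, $\omega(h,xg)$ and $\omega(k,xgh)$. This gives
$$
 C_{g,h}(x)+C_{gh,k}(x)=C_{h,k}(xg)+C_{g,hk}(x).
$$
By right invariance, $\bar c(g,h):=\mathsf A[C_{g,h}]$ is a normalized $2$-cocycle on $\Gamma$. Thus
$$
 (g,t)(h,t'):=\bigl(gh,\,t+t'+\bar c(g,h)\bigr)
$$
is a group law on $\Gamma\times\RR$ for which $\{e\}\times\RR$ is central. Write $\hat g:=(g,0)$.

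Since $m$ commutes with $p$ and $q$, conjugation by $\hat m$ multiplies $\hat p$ and $\hat q$ by central elements. It therefore fixes their commutator, which is $\hat n$ times a central element. Hence $\hat m\hat n=\hat n\hat m$. This says that $\bar c(m,n)=\bar c(n,m)$, that is, $\mathsf A[K_{m,n}]=0$.

If $K_{m,n}(x)K_{m,n}(xs)>0$ for all $x$ and $s$, then $K_{m,n}$ is everywhere positive or everywhere negative, because the Cayley graph is connected. As it takes finitely many values, its mean is then nonzero, a contradiction.
\end{proof}

\section{Blow-downs at a sign change and the multiplicative gap}\label{sec:gap}

We combine the two propositions by blowing down at the points supplied by Proposition \ref{prop:sign}.

\begin{proof}[Proof of Theorem \ref{thm:direction}]
Choose $(\Lambda_j,A_j)$-quasi-isometries $\Psi_j:(\Gamma,d_S)\to(\Gamma,d_T)$ with $\Lambda_j\to1$, and integers $r_j\ge j(A_j+1)$. Put
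$$
 m_j:=\gamma_1^{r_j}=\exp(r_jX_1),
 \qquad
 n_j:=\gamma_3^{r_j^3}\gamma_4\gamma_3^{-r_j^3}\gamma_4^{-1}=\exp(r_j^3X_6).
$$
These sequences are admissible, with $\Lim m_j=X_1$ and $\Lim n_j=X_6$. Let $\omega_j$ be the displacement cocycle of $\Psi_j$, and let $K_j$ be the function $K_{m_j,n_j}$ formed from $\Psi_j$. Since $\gamma_3$ and $\gamma_4$ commute with $\gamma_1$, Proposition \ref{prop:sign} gives $x_j\in\Gamma$ and $s_j\in S$ with $K_j(x_j)K_j(x_js_j)\le0$.

Replace $\Psi_j$ by $y\mapsto\Psi_j(x_j)^{-1}\Psi_j(x_jy)$. This keeps $\Lambda_j$ and $A_j$, and replaces $K_j$ by $y\mapsto K_j(x_jy)$. We may thus assume that
\begin{equation}\label{eq:sign-change}
 \Psi_j(e)=e,\qquad K_j(e)\,K_j(s_j)\le0.
\end{equation}
Let $F$ be the isometry of cones given by Lemma \ref{lem:blowdown}. By Proposition \ref{prop:affine}, it is a graded automorphism. So for all admissible sequences $(y_j)$ and $(k_j)$ in $\Gamma$, equation \eqref{eq:lim-product} yields
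$$
 \Lim\omega_j(k_j,y_j)
 =F(\Lim y_j)^{-1}*F(\Lim y_j*\Lim k_j)
 =F(\Lim k_j).
$$
By \eqref{eq:homogeneous} and the continuity of $c$, it follows that
$$
 \lim_{\mathcal U}r_j^{-4}K_j(y_j)=c(FX_1,FX_6)-c(FX_6,FX_1)=:\kappa
$$
for every admissible sequence $(y_j)$ in $\Gamma$. Taking $y_j=e$ and $y_j=s_j$ and using \eqref{eq:sign-change}, we get $\kappa^2\le0$. Hence $\kappa=0$.

It remains to compute $\kappa$. Let $\alpha$ and $\beta$ be the coefficients of $X_1$ and $X_2$ in $FX_1\in V$. The second layer of $\gr(\h)$ is $\RR X_5$, so $FX_5=\Delta X_5$ with $\Delta\ne0$. Therefore
$$
 FX_6=[FX_1,FX_5]=\Delta(\alpha X_6+\beta X_7),
$$
and \eqref{eq:pairing} gives $\kappa=\Delta\beta^2$. Thus $\beta=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
For the given generating sets,
$$
 \ell_S(v)=|v_1|+|v_2|+|v_3|+|v_4|,
 \qquad
 \ell_T(v)=\max\{|v_1|,|v_2|\}+|v_3|+|v_4|.
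$$
Let $P$ be the graded automorphism of $\gr(\h)$ which fixes $X_3$ and $X_4$ and satisfies
\begin{gather*}
 PX_1=X_1+X_2,\qquad PX_2=X_2-X_1,\qquad PX_5=2X_5,\\
 PX_6=2(X_6+X_7),\qquad PX_7=2(X_7-X_6).
\end{gather*}
Since $\max\{|v_1-v_2|,|v_1+v_2|\}=|v_1|+|v_2|$, we have $\ell_T(Pv)=\ell_S(v)$ on $V$. So $P$ is an isometry of $(H_\infty,d_{S,\infty})$ onto $(H_\infty,d_{T,\infty})$. By Theorem \ref{thm:pansu}, the two asymptotic cones are isometric.

Suppose that $\lambda_{\mathrm{QI}}(d_S,d_T)=1$, and let $F$ be as in Theorem \ref{thm:direction}. It maps the unit ball of $\ell_S$ linearly onto the unit ball of $\ell_T$. It therefore sends the vertex $X_1$ to one of the vertices
$$
 \pm X_1\pm X_2,\qquad \pm X_3,\qquad \pm X_4.
$$
The vectors $X_3$ and $X_4$ are central in $\gr(\h)$ and $X_1$ is not, so $FX_1=\pm X_1\pm X_2$. This contradicts $FX_1\in\spn\{X_1,X_3,X_4\}$. Hence
$$
 \varepsilon:=\lambda_{\mathrm{QI}}(d_S,d_T)-1=\lambda_{\mathrm{QI}}(d_T,d_S)-1
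$$
is positive, which proves the theorem.
\end{proof}

\begin{thebibliography}{MST26}

\bibitem[AY25]{AY}
G.~Antonelli and R.~Young, \emph{Ergodic maps and the cohomology of nilpotent Lie groups}, Math. Ann. \textbf{392} (2025), 5491--5519.

\bibitem[Bre14]{Breuillard}
E.~Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. \textbf{8} (2014), 669--732.

\bibitem[BLD13]{BLD}
E.~Breuillard and E.~Le Donne, \emph{On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 19220--19226.

\bibitem[Bur26]{Burago}
D.~Burago, \emph{Quasi-isometric lattices that are not bi-Lipschitz equivalent}, preprint, arXiv:2611.39122.

\bibitem[CLD16]{CLD}
L.~Capogna and E.~Le Donne, \emph{Smoothness of subRiemannian isometries}, Amer. J. Math. \textbf{138} (2016), 1439--1454.

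\bibitem[Cor19]{Cornulier}
Y.~Cornulier, \emph{On sublinear bilipschitz equivalence of groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 1201--1242; arXiv:1702.06618.

\bibitem[DLT25]{DLT}
T.~Delabie, C.~Llosa Isenrich and R.~Tessera, \emph{$L^p$ measure equivalence of nilpotent groups}, preprint, arXiv:2505.17865.

\bibitem[GK21]{GK}
T.~Gotfredsen and D.~Kyed, \emph{Cohomological induction and uniform measure equivalence}, Fund. Math. \textbf{255} (2021), 19--49.

\bibitem[Ham90]{Hamenstadt}
U.~Hamenst\"adt, \emph{Some regularity theorems for Carnot--Carath\'eodory metrics}, J. Differential Geom. \textbf{32} (1990), 819--850.

\bibitem[KLD17]{KLD}
V.~Kivioja and E.~Le Donne, \emph{Isometries of nilpotent metric groups}, J. \'Ec. polytech. Math. \textbf{4} (2017), 473--482.

\bibitem[LD24]{LeDonne}
E.~Le Donne, \emph{Metric Lie groups. Carnot--Carath\'eodory spaces from the homogeneous viewpoint}, arXiv:2410.07291.

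\bibitem[LDO16]{LDO}
E.~Le Donne and A.~Ottazzi, \emph{Isometries of Carnot groups and sub-Finsler homogeneous manifolds}, J. Geom. Anal. \textbf{26} (2016), 330--345.

\bibitem[LPT23]{LPT}
C.~Llosa Isenrich, G.~Pallier and R.~Tessera, \emph{Cone-equivalent nilpotent groups with different Dehn functions}, Proc. Lond. Math. Soc. \textbf{126} (2023), 704--789.

\bibitem[MST26]{MST}
M.~Mukherjee, S.~Samanta and S.~Thandar, \emph{Cohomology and multiplicative gaps for quasi-isometries of nilpotent groups}, preprint, arXiv:2610.13055.

\bibitem[Nel61]{Nelson}
E.~Nelson, \emph{A proof of Liouville's theorem}, Proc. Amer. Math. Soc. \textbf{12} (1961), 995.

\bibitem[Pan83]{Pansu}
P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\bibitem[Rag72]{Raghunathan}
M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~68, Springer, 1972.

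\bibitem[Sau06]{Sauer}
R.~Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. \textbf{16} (2006), 476--515.

\bibitem[Sha04]{Shalom}
Y.~Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. \textbf{192} (2004), 119--185.

\end{thebibliography}

\end{document}
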